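# Dispersive and four-wave destabilization of nonlinear light propagation in fiber Bragg gratings: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for generic parameters, the continuous waves of the coupled mode equations continue to exact time-periodic solutions of the Maxwell-Lorentz equations in a long fiber Bragg grating ring. We determine their largest Floquet exponent and their nonlinear escape time to leading order. This proves the dispersive destabilization observed numerically by Martel and Casas. It also shows that adding dispersion to the coupled mode equations is not sufficient: a counterpropagating four-wave resonance destabilizes waves that the dispersive equations classify as stable.

## I. INTRODUCTION

**Simulations indicate that the standard envelope description of a nonlinear fiber grating misses an instability, and that a dispersion term restores it. Here the stability problem is solved for the underlying field equations, with perturbations of every wavelength. On the envelope time scale there are exactly three growth mechanisms. The standard equations contain the first and the dispersive equations add the second. The third involves waves far from the carrier and belongs to neither model.**

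In a ring of length $L\gg1$, the envelopes of the two wavetrains in Bragg resonance are commonly described by

$$A^\pm_\tau=\pm A^\pm_X+i\kappa A^\mp+iA^\pm\big(\tfrac12|A^\pm|^2+|A^\mp|^2\big)+i\varepsilon d\,A^\pm_{XX}.\tag{1}$$

Here $X=x/L$, $\tau=\varepsilon t$ and $\varepsilon=v_g/L$, where $v_g$ is the group velocity, and $\kappa>0$ is the grating strength. For $d=0$ these are the nonlinear coupled mode equations (NLCME). For $d\ne0$ they are the dispersive version (NLCMEd). The continuous waves (CW) of the NLCME are $(A^+,A^-)=(a,b)e^{i\alpha\tau+imX}$, with $a=\rho\cos\theta$, $b=\rho\sin\theta$, $0<|\theta|<\pi/2$, $m\in2\pi\mathbb Z$ and

$$(\alpha-m)a=\kappa b+a(\tfrac12a^2+b^2),\qquad(\alpha+m)b=\kappa a+b(\tfrac12b^2+a^2).\tag{2}$$

The closest earlier results are the following.

1. Goodman, Weinstein and Holmes [1] proved that the NLCME approximate the Maxwell-Lorentz equations (MLE) for localized, slowly modulated data and bounded $\tau$. Related approximation theorems appear in [2,3]. Such estimates do not decide stability.
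2. De Sterke [4] studied CW stability within the NLCME. Martel [5] found by formal asymptotics that the NLCMEd have further instabilities, at wavelengths of order $\sqrt L$.
3. Martel and Casas [6] simulated the MLE for two CW and one material. They observed these instabilities and concluded that the NLCMEd give the correct stability predictions.
4. Resonances away from the carrier are known to invalidate envelope approximations in other models [7,8]. Their relation to collisions of modes of opposite Krein signature is classical [9], and parametric gain of counterpropagating waves is familiar in optics [10].

We construct exact CW of the MLE and prove that their largest Floquet exponent is

$$\gamma_L=\frac{v_g}{L}\Big(\max\{\Gamma_T,\Gamma_D,\Gamma_F(N)\}+o(1)\Big),\qquad L=2\pi N\to\infty .$$

The transport and dispersive rates $\Gamma_T$ and $\Gamma_D$ are those of [5]. The four-wave rate $\Gamma_F(N)$ is explicit and depends on the arithmetic of the ring length. The same exponent governs the nonlinear escape from the CW. As a consequence, both instabilities reported in [6] occur in every sufficiently long ring, while both configurations reported as stable are unstable for a positive fraction of ring lengths. We know of no earlier proof of the first statement and no earlier prediction of the second.

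Section II identifies the resonances and constructs the exact CW. Section III proves the stability theorem and applies it to the two cases of [6].

## II. EXACT CW DERIVATION FROM THE MLE

We use the nondimensional MLE of [6],

$$(E+P)_{tt}=E_{xx},\qquad\omega_p^{-2}P_{tt}+P-\chi E=2\Delta n\cos(2x)P+P^3,\tag{3}$$

with $\chi=n_0^2-1>0$ and spatial period $L=2\pi N$. Maxwell's equations conserve the mean of the displacement $E+P$, which we take to be zero. Below, $\langle k\rangle=1+|k|$, the positive constants $C,c$ are independent of $L$, and $o(1)$ refers to $L\to\infty$.

The linear frequencies solve $\nu^4-\nu^2(k^2+n_0^2\omega_p^2)+\omega_p^2k^2=0$. They are

$$\omega_\pm(k)=\tfrac12\big[h(|k|+\omega_p)\pm h(|k|-\omega_p)\big],\qquad h(k)=\sqrt{k^2+\chi\omega_p^2}.$$

The upper branch is strictly convex, with $\omega_+(0)=n_0\omega_p$, $|\omega_+'|<1$ and $0<\omega_+-|k|\le C$. For $k>0$ the lower branch is increasing and strictly concave. It starts at $0$ with slope $1/n_0$ and tends to $\omega_p$.

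Fix a carrier branch $\beta_0\in\{+,-\}$, and put

$$\omega=\omega_{\beta_0}(1),\qquad v_g=\omega_{\beta_0}'(1),\qquad d=\omega_{\beta_0}''(1)/(2v_g^2).$$

Thus $d$ has the sign $\beta_0$. Define

$$c_\beta(k)^2=\frac{\omega_p^2|k^2-\omega_\beta^2|}{2\omega_\beta(\omega_+^2-\omega_-^2)},\qquad c_0=c_{\beta_0}(1),\qquad r_\beta=c_\beta/c_0 .$$

Since $\omega_+^2-k^2$ is bounded and $\omega_+^2-\omega_-^2\ge c\langle k\rangle^2$, we have

$$r_+^2\le C\langle k\rangle^{-3},\qquad r_-^2\le C\min(1,|k|).\tag{4}$$

The scaling of [6] is $\Delta n=\varepsilon\kappa/c_0^2$ and $P=\sqrt{\varepsilon/6}\;p/c_0$. Expand

$$p=\sum_{\beta=\pm}\ \sum_{k\in\mathbb Z/N}r_\beta(k)\big[z_\beta(k)+\overline{z_\beta(-k)}\big]e^{ikx},$$

omitting the lower mode at $k=0$. Expand $E$ like $P$, with the additional factors $e_\beta=\omega_\beta^2/(k^2-\omega_\beta^2)$. Then (3) is equivalent to

$$\dot z_\beta(k)=i\omega_\beta(k)z_\beta(k)-i\varepsilon r_\beta(k)\hat F(k),\qquad F=2\kappa\cos(2x)\,p+p^3/6.\tag{5}$$

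Indeed, (5) says that each branch of $\hat P(k)$ is an oscillator of frequency $\omega_\beta$, driven by $2\omega_\beta c_\beta^2$ times the last right-hand side in (3). Summing over $\beta$ gives (3), by the dispersion relation and the identities $\sum2\omega_\beta c_\beta^2=\omega_p^2$ and $\sum(1+e_\beta)\omega_\beta c_\beta^2=0$.

We use the norm $\|z\|=\sum\langle k\rangle^3|z_\beta(k)|$. It controls the supremum of $(E,P,E_t,P_t)/\sqrt\varepsilon$. The weight is submultiplicative, so $F$ is a bounded cubic polynomial in this norm and (5) is locally well posed, uniformly in $L$.

### Resonances

Two carrier photons can be converted into waves $(\beta,k)$ and $(\beta',k')$ when

$$\omega_\beta(k)+\omega_{\beta'}(k')=2\omega,\qquad k+k'=j\in\{0,\pm2\}.\tag{6}$$

The *trivial* solutions have $\beta=\beta'=\beta_0$ and $|k|=|k'|=1$. We call the others *mixing pairs*.

**Lemma 1.** *Suppose $2\omega\ne n_0\omega_p$. Every mixing pair has $kk'<0$. Up to interchange of the two waves, $(|k|,|k'|)=(y+|j|,y)$ with $y>0$. There is exactly one root $y$ for each of the following triples $(\beta,\beta',|j|)$, and there are no other pairs:*

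- *upper carrier: $(+,-,0)$, $(+,-,2)$ and $(-,+,2)$;*
- *lower carrier: $(-,-,2)$, and also $(+,-,0)$ if $2\omega>n_0\omega_p$.*

*Proof.* Suppose first that $kk'\ge0$. If $j=0$, then $k=k'=0$, which the assumption excludes. By reflection it remains to consider $j=2$ and $0\le k\le2$.

On the carrier branch, strict convexity or concavity forces $k=1$. Two waves on the other branch cannot satisfy (6), because $\omega_-<\omega_p<\omega_+$. For different branches,

$$2\omega_-(1)<\omega_+(k)+\omega_-(2-k)<2\omega_+(1).\tag{7}$$

For $k\le1$ this follows from monotonicity. For $k\ge1$ it follows from $\omega_-(1)<1<\omega_+(1)$ and the bounds

$$k<\omega_+(k)\le\omega_+(1)+k-1,\qquad(2-k)\omega_-(1)\le\omega_-(2-k)\le2-k.$$

If $kk'<0$, then (6) reads $\omega_\beta(y+|j|)+\omega_{\beta'}(y)=2\omega$. The left side has positive derivative. Comparing its values at $y=0$ and $y=\infty$ with $2\omega$, using (7), gives the list. ∎

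We make three nondegeneracy assumptions.

- **(H1)** $2\omega\ne n_0\omega_p$. For odd $n\ge3$, $n\omega$ differs from $\omega_p$ and from every $\omega_\pm(j)$ with $j$ odd.
- **(H2)** If $(\beta,k)$ belongs to a mixing pair, then $|k|\ne1$ and $\omega_\beta(k)+2\omega\ne\omega_\pm(k+j)$ for $j=0,\pm2$.
- **(H3)** $3a^3b^3+\kappa(a^4+4a^2b^2+b^4)\ne0$.

Condition (H3) says that the Jacobian of (2) with respect to $(a,b)$ is invertible. It always holds for $\theta>0$. Under (H2) a wave in a mixing pair has only one partner. Two partners would have equal frequencies and opposite wavenumbers, which forces $k\in\{0,\pm1\}$.

**Lemma 2.** *Fix $n_0>1$ and either carrier. For all but countably many $\omega_p$, (H1) and (H2) hold and some mixing pair has irrational wavenumbers. The same is true, for both carriers, for the material $\omega_p=1$, $n_0^2=2$ of [6].*

*Proof.* The frequencies and the roots $y$ are analytic in $\omega_p\in(0,\infty)$. The optional pair of the lower carrier exists on an interval $(0,\omega_*)$, possibly empty, because $\omega_-(1)/\omega_p$ decreases with $\omega_p$. It therefore suffices to show that each forbidden equality fails near one end of its interval, and that some $y$ is nonconstant.

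For fixed $k>0$ we have $\omega_+/\omega_p\to n_0$ and $\omega_-\to k/n_0$ as $\omega_p\to\infty$, while $\omega_-/\omega_p\to1$ as $\omega_p\to0$. These limits settle (H1).

In (H2), equality with $\omega_-(k+j)$ is impossible, since $\omega_-(k+j)-\omega_\beta(k)\le\omega_-(2)<2\omega$. It remains to consider $\omega_+(k+j)$.

*Upper carrier.* Here $y\to\infty$ as $\omega_p\to\infty$. Equality is impossible for $\beta=+$, since $|\omega_+'|<1<\omega$. For $\beta=-$, equality and (6) give $2\omega_-(k)=\omega_+(k+j)-\omega_+(k')\le4$. This fails for large $\omega_p$.

*Lower carrier.* Both pairs have $0<y<1$, so $|k|\ne1$, and $2\omega<\omega_\beta(k)+2\omega<4\omega$. For the $(-,-,2)$ pair, as $\omega_p\to\infty$, we have $y\to0$ and $\omega_+\to\infty$ while $\omega$ stays bounded. For the optional pair, $\omega_+(y)<2\omega$, and $\omega_+(y\pm2)>1>4\omega$ when $\omega_p$ is small.

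Now take $\omega_p=1$ and $n_0^2=2$, so that $\omega=(\sqrt5\pm1)/2$. Clearly $2\omega\neq\sqrt2$ and $n\omega\ne1$. If $n\omega=\omega_\pm(j)$, the dispersion relation gives $j^2=Z-1/Z$ with $Z=n^2\omega^2-1$. The conjugate $Z'\neq Z$ of $Z$ in $\mathbb Q(\sqrt5)$ satisfies the same equation, so $ZZ'=-1$. This means $n^4-3n^2+2=0$, which is false for $n\ge3$. Hence (H1) holds.

The lower carrier has only the pair with

$$y=\sqrt{(11-3\sqrt5)/2}-1\approx0.465.$$

The three roots for the upper carrier are $\sqrt{5+2\sqrt5}-1\approx2.078$, $y\approx0.613$ and $y\approx1.976$. The two roots given in closed form are irrational. Only lower-branch waves remain to be checked in (H2), and direct substitution gives:

| Carrier | $\lvert k\rvert$ | $\omega_-(k)+2\omega$ | Nearest $\omega_+(k+j)$ |
|---|---|---|---|
| lower | 0.465 | 1.56 | 1.45 |
| lower | 2.465 | 2.15 | 2.69 |
| upper | 2.078 | 4.12 | 4.21 |
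| upper | 0.613 | 3.65 | 2.82 |
| upper | 3.976 | 4.20 | 4.11 |

∎

### Exact continuous waves

Put $\mu=-m/L$ and $\varphi=\Omega t+\mu x$. The CW corresponds to

$$p^0=ae^{i(x+\varphi)}+be^{i(-x+\varphi)}+\text{c.c.}$$

Let $\mathcal W$ be the algebra of series $\sum p_{jn}e^{i(jx+n\varphi)}$ with real coefficients $p_{jn}=p_{-j,-n}$ and norm $\sum e^{|j|+|n|}|p_{jn}|$.

**Theorem 1.** *Assume (H1) and (H3). For every large $N$, (5) has a solution $z_L$ of period $2\pi/\Omega$, with $\Omega=\omega-\varepsilon(\alpha+o(1))$. Its polarization $p_L$ has only odd indices $j,n$, and $p_L=p^0+o(1)$ in $\mathcal W$. Up to $o(1)$ in $\|\cdot\|$, its only components are $z_{\beta_0}(1+\mu)=ae^{i\Omega t}$ and $z_{\beta_0}(-1+\mu)=be^{i\Omega t}$.*

*Proof.* We combine a choice of nonresonant frequency with a contraction, in the spirit of [11]. The decay of $r_+$ compensates for the small divisors.

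Set $\Omega=\omega-\varepsilon\alpha'$ with $|\alpha'-\alpha|\le1$. Look for

$$z_\beta(k,t)=\sum_{j+n\mu=k}z_{\beta jn}e^{in\Omega t},$$

with $j,n$ odd and real coefficients. Equation (5) becomes

$$\big[\omega_\beta(j+n\mu)-n\Omega\big]z_{\beta jn}=\varepsilon r_\beta(j+n\mu)F_{jn}.\tag{8}$$

Call $(\beta_0,\pm1,1)$ the carrier indices, and fix a large integer $K$. By (H1), for large $L$ the brackets in (8) are bounded away from zero for all noncarrier indices with $n<K$. The same holds for $\beta=-$ and $n\ge K$. For the remaining indices we require

$$|\omega_+(j+n\mu)-n\Omega|\ge K\varepsilon n^{-3},\qquad n\ge K.\tag{9}$$

Each $(j,n)$ excludes an interval of $\alpha'$ of length at most $2K/n^4$. Since $\omega_+-|k|$ is bounded, at most $C(1+\varepsilon n)\le Cn$ values of $j$ matter for each $n$. The excluded measure is therefore at most $CK\sum_{n\ge K}n^{-3}\le C/K$. So (9) holds for some $\alpha'$ within $C/K$ of $\alpha$.

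If a bracket in (9) is smaller than one, then $\langle j+n\mu\rangle\ge cn$. Let $K\to\infty$ sufficiently slowly with $L$. Then (4) gives, uniformly over noncarrier indices,

$$\frac{\varepsilon r_\beta^2}{|\omega_\beta-n\Omega|}=o(1),\qquad\frac{\varepsilon r_\beta}{|\omega_\beta-n\Omega|}\le o(1)|n|^3.\tag{10}$$

Prescribe carrier coefficients $(a',b')$ near $(a,b)$, and solve (8) for the others in terms of $F$. This gives $p=p^{\rm car}(a',b')+\mathcal TF(p)$, where $p^{\rm car}$ is the carrier contribution. By (10), $\mathcal T$ is a Fourier multiplier of norm $o(1)$ on $\mathcal W$. The contraction theorem yields a solution $p=p^{\rm car}+o(1)$, with the error estimate valid in $C^1$ with respect to $(a',b')$.

For the two carrier indices, the brackets divided by $\varepsilon$ equal $\alpha'\mp m+O(\varepsilon)$. The two remaining equations are thus an $o(1)$ perturbation of (2) in $C^1$. By (H3) they have a solution $(a,b)+o(1)$. The second bound in (10) and the exponential weight give the estimate in $\|\cdot\|$. ∎

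## III. STABILITY RESULTS

The *transport rate* $\Gamma_T$ is the supremum, over $\xi\in2\pi\mathbb Z$, of the real parts of the eigenvalues of

$$M(\xi)=i\xi\,\mathrm{diag}(1,-1,1,-1)+i\begin{pmatrix}H&-W\\W&-H\end{pmatrix},$$

where

$$H=\begin{pmatrix}\alpha-m-\rho^2&-\kappa-ab\\-\kappa-ab&\alpha+m-\rho^2\end{pmatrix},\qquad W=\begin{pmatrix}a^2/2&ab\\ab&b^2/2\end{pmatrix}.$$

This matrix is the linearization of the NLCME. By (2), $M(0)$ annihilates the phase vector $T=(a,b,-a,-b)$.

The *dispersive rate* is

$$\Gamma_D=\sup_{sd\ge0}\max\Big\{\mathrm{Re}\sqrt{u_+(a^2-u_+)},\ \mathrm{Re}\sqrt{u_-(b^2-u_-)}\Big\},\qquad u_\pm=\kappa\tan^{\pm1}\theta+s.$$

The stability prediction obtained from the NLCMEd in [5] is the rate $\max(\Gamma_T,\Gamma_D)$.

For a mixing pair, let $r,r'$ be the weights and $v,v'$ the signed group velocities of its two waves. Put

$$G=rr'\times\begin{cases}a^2/2,&j=2,\\|ab|,&j=0,\\b^2/2,&j=-2,\end{cases}$$

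$$\Delta_l=\frac{\pi(v-v')}{v_g}(l-Nk)+\alpha-\frac{mv'}{v_g}-\frac{\rho^2}2(r^2+r'^2).\tag{11}$$

The *four-wave rate* $\Gamma_F(N)$ is the maximum of $\mathrm{Re}\sqrt{G^2-\Delta_l^2}$ over all mixing pairs and all $l\in\mathbb Z$. Finally, set

$$\Gamma_N=\max\{\Gamma_T,\Gamma_D,\Gamma_F(N)\}.$$

Let $\Phi(t,t')$ be the propagator of (5) linearized at $z_L$. Its largest Floquet exponent is $\gamma_L=\lim_{t\to\infty}t^{-1}\log\|\Phi(t,0)\|$.

**Theorem 2.** *Assume (H1)–(H3).*

*(i) $\gamma_L=\varepsilon(\Gamma_N+o(1))$.*

*For each $0<\eta<1/2$ there are $C,c,L_0>0$ such that the following hold for $L\ge L_0$.*

*(ii) If $\|z(0)-z_L(0)\|=\delta$, then*

$$\|z(t)-z_L(t)\|\le C\delta e^{(\Gamma_N+\eta)\varepsilon t}$$

*for as long as the right side is at most $c$.*

*(iii) Suppose $\Gamma_N\ge4\eta$. For every $0<\delta<c$ there is a solution with $\|z(0)-z_L(0)\|\le\delta$ that, at some time*

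$$t\le\frac{\log(1/\delta)}{(\Gamma_N-\eta)\varepsilon},$$

*is at distance at least $c\sqrt\varepsilon$ from the whole orbit of the CW. The distance is the root mean square of $(E,P,E_t,P_t)$ over the ring.*

The CW itself has size $\sqrt\varepsilon$, so the departure in (iii) is a fixed fraction of its amplitude. The perturbation size $\delta$ may tend to zero with $L$ fixed.

*Proof.* **Step 1: an autonomous problem.** The linearization replaces $F$ by $Vp$, where $V=2\kappa\cos2x+p_L^2/2$. By Theorem 1, $V=V^0+o(1)$ in $\mathcal W$. Up to the symmetry $V_{jn}=V_{-j,-n}$, the nonzero coefficients of $V^0$ are

$$V^0_{0,0}=\rho^2,\quad V^0_{2,0}=\kappa+ab,\quad V^0_{2,2}=a^2/2,\quad V^0_{0,2}=ab,\quad V^0_{-2,2}=b^2/2.$$

For a perturbation $w$, treat $y_{\beta,+}(k)=w_\beta(k)$ and $y_{\beta,-}(k)=\overline{w_\beta(-k)}$ as independent complex unknowns. Fix $q\in\mathbb Z/N$. A *site* is an index $u=(\beta,s,j,n)$ with $s=\pm$ and $j,n$ odd. Attach to it

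$$k_u=q+j+n\mu,\qquad r_u=r_\beta(k_u),\qquad D_u=\big[s\omega_\beta(k_u)-n\Omega\big]/\varepsilon .$$

On sequences with norm $\sum\langle k_u\rangle^3|Y_u|$, define

$$(\mathcal LY)_u=iD_uY_u-is\,r_u\sum_{u'}V_{j-j',n-n'}\,r_{u'}Y_{u'}.\tag{12}$$

The second term is a uniformly bounded operator. If $Y_\tau=\mathcal LY$, then

$$y_{\beta,s}(k,t)=\sum_{(j,n):\,k_u=k}Y_u(\varepsilon t)e^{in\Omega t}\tag{13}$$

solves the linearized problem. The map (13) does not increase norms, and every single Fourier mode is the image of a single site for some $q$. Bounds on $e^{\tau\mathcal L}$ that are uniform in $q$ therefore transfer to $\Phi(t,t')$. All estimates below are uniform in $q$.

**Step 2: resonant blocks.** Consider the quartet of sites

$$(\beta_0,+,1,1),\quad(\beta_0,+,-1,1),\quad(\beta_0,-,-1,-1),\quad(\beta_0,-,1,-1).$$

We define three kinds of blocks.

- **T:** the whole quartet, if $|q|\le\varepsilon^{3/4}$.
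- **D:** its first and third sites, and separately its second and fourth, if $\varepsilon^{3/4}<|q|\le\varepsilon^{1/4}$.
- **F:** for each ordered mixing pair (6), the sites $u=(\beta,+,1,1)$ and $(\beta',-,1-j,-1)$, if $|k_u-k|\le\varepsilon^{3/4}$.

We also include their translates by even vectors $(j_0,n_1)$, with $q+j_0+n_1\mu$ replacing $q$ in the conditions. Translation only adds a common constant to the $D_u$ of a block. By (H2) the blocks are disjoint for large $L$. Sites outside the blocks are called *free*.

A *link* is a nonzero off-diagonal entry of (12) with $V$ replaced by $V^0$. Retain the links within blocks and the links between free sites of equal $s$. We claim that every other link either has size $O(\varepsilon^{3/4})$ or satisfies

$$\varepsilon|D_u-D_{u'}|\ge c\,\varepsilon^{3/4}.\tag{14}$$

*One end lies in a T or D block.* Unless the other end is in the same quartet, the left side of (14) is bounded away from zero, by (H1) and the monotonicity and separation of the branches. Between the two D blocks of a quartet it equals $2v_g|q|(1+o(1))$, which gives (14).

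*One end lies in an F block.* Let $(\beta,k)$ be the corresponding wave of the pair. In the limit $L\to\infty$, a resonance with a site of equal $s$ would require another wave, with wavenumber in $k+\{0,\pm2\}$, of frequency $\omega_\beta(k)$ or $\omega_\beta(k)\pm2\omega$. The first possibility forces $|k|=1$. The plus sign is excluded by (H2), and the minus sign by $\omega_\beta(k)<2\omega$. A resonance with a site of opposite $s$ must be (6), and the partner is unique. Thus the left side of (14) is again bounded away from zero.

*Both ends are free, with $s=+$ and $s'=-$.* Then

$$\varepsilon(D_u-D_{u'})=\omega_\beta(k_u)+\omega_{\beta'}(k_{u'})-(n-n')\Omega .$$

For $n-n'=-2$, (14) is immediate. For $n=n'$, a value below $\varepsilon^{3/4}$ forces both sites onto the lower branch, with wavenumbers $O(\varepsilon^{3/4})$. Then $r_ur_{u'}=O(\varepsilon^{3/4})$ by (4).

For $n-n'=2$, the expression is $\Psi(k_u)+O(\varepsilon)$, where

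$$\Psi(k)=\omega_\beta(k)+\omega_{\beta'}(j-j'-k)-2\omega.$$

This function stays away from zero at infinity. By Lemma 1 its zeros are finite in number. They are simple, apart from a nondegenerate double zero at the carrier when $j-j'=\pm2$. A free site is at least $\varepsilon^{3/4}$ from the mixing zeros and at least $\varepsilon^{1/4}/2$ from the carrier zeros. This proves the claim.

Let $\mathcal L^0$ consist of $iD$, the diagonal $V^0$ terms and the retained links. Let $B$ collect the discarded links that satisfy (14), and put $S_{uu'}=iB_{uu'}/(D_u-D_{u'})$. Then $\|S\|=O(\varepsilon^{1/4})$ and $[iD,S]=-B$. In particular, $S$ preserves the domain of $D$, and

$$(I+S)^{-1}\mathcal L(I+S)=\mathcal L^0+R,\qquad\|R\|=o(1).\tag{15}$$

**Step 3: growth of the blocks.** Each block is a matrix $A$ of order at most four, with $\|A+A^*\|\le C$. The strictly triangular part of its Schur form is therefore bounded, however large the $D_u$ are. The Dyson and Neumann expansions in that part terminate, giving the classical estimates [12]

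$$\|e^{\tau A}\|\le C(1+\tau)^3e^{\tau\max\mathrm{Re}\,\mathrm{spec}A},\qquad\|(\zeta-A)^{-1}\|\le C\max(\varrho^{-1},\varrho^{-4}),\tag{16}$$

where $\varrho=\mathrm{dist}(\zeta,\mathrm{spec}A)$. The second estimate shows that an $o(1)$ change of such a matrix moves its spectrum by $o(1)$.

By Taylor expansion, a T block is $M(Lq)+o(1)$. Here $Lq$ covers a range of $2\pi\mathbb Z$ that grows without bound. The largest growth rate of these blocks is thus $\Gamma_T+o(1)$.

A D or F block has the form

$$i\begin{pmatrix}D_u-\rho^2r_u^2&-g\\g&D_{u'}+\rho^2r_{u'}^2\end{pmatrix},\qquad g=r_ur_{u'}V^0_{j-j',2}.$$

Its growth rate is $\mathrm{Re}\sqrt{g^2-\Delta^2}$, where $2\Delta=D_u-D_{u'}-\rho^2(r_u^2+r_{u'}^2)$.

For the first D block, $g=a^2/2+o(1)$. Using (2), we find

$$\Delta=s_q+\kappa b/a-a^2/2+o(1),\qquad s_q=\varepsilon d(Lq)^2(1+o(1)).$$

The values $s_q$ become dense in the half-line $sd\ge0$. The second D block is obtained by interchanging $a$ and $b$. Together they give $\Gamma_D+o(1)$.

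For an F block, write $k_u=l/N$. The partner wave has wavenumber $k'+2\mu-(k_u-k)$. Taylor expansion gives $|g|=G+o(1)$ and $\Delta=\Delta_l+o(1)$. These blocks give $\Gamma_F(N)+o(1)$.

**Step 4: the upper bound.** On free sites, the retained links join equal signs $s$. There $\mathcal L^0$ is skew-adjoint in unweighted $\ell^2$, so it generates a unitary group.

To return to our norm, start from one site $u$ and expand in a Dyson series around $iD$. The term of order $\nu$ has norm at most $\langle k_u\rangle^3(C\tau)^\nu/\nu!$ and reaches at most $\nu$ links from $u$. Outside a ball of radius $C'(1+\tau)$ about $u$, the solution consequently has norm at most $\langle k_u\rangle^3$. The ball contains $O((1+\tau)^2)$ sites, with weights at most $C(1+\tau)^3\langle k_u\rangle^3$. Unitarity and the Cauchy–Schwarz inequality then bound the free evolution by $C(1+\tau)^4$.

Combining this with Step 3, (15) and Gronwall's inequality, we obtain for large $L$

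$$\|\Phi(t,t')\|\le C_\eta e^{(\Gamma_N+\eta)\varepsilon(t-t')},\qquad t\ge t'.\tag{17}$$

**Step 5: an unstable eigenvalue.** Since $\dot z_L$ is a periodic solution of the linearized equation, $\gamma_L\ge0$. So we may assume $\Gamma_N\ge2\eta$. Choose $q$ so that an untranslated block has an eigenvalue $\lambda_0$ with $\mathrm{Re}\,\lambda_0\ge\Gamma_N-\eta/2$. Then $|\lambda_0|\le C/\varepsilon$.

Call a block *near* if it has an eigenvalue within distance one of $\lambda_0$. The $D_u$ of any block differ by $O(\varepsilon^{-1/2})$. Hence every site of a near block satisfies

$$|D_u-\mathrm{Im}\,\lambda_0|\le C\varepsilon^{-1/2}.\tag{18}$$

Wavenumbers in blocks are bounded, so (18) bounds $n$, and then $j$. The number of near blocks is thus bounded independently of $L$. Moreover, their sites represent distinct modes in (13), because two sites representing one mode have $D_u$ differing by at least $2\Omega/\varepsilon$.

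We can therefore choose a circle centered at $\lambda_0$, with radius between $\eta/4$ and $\eta/2$, at distance at least $c_\eta$ from all block eigenvalues. The resolvent of $\mathcal L^0$ is uniformly bounded on this circle. This follows from (16) for the blocks and from Step 4 for the free sites.

By (15), the Riesz projection of $\mathcal L$ for this circle differs by $o(1)$ from the projection $\Pi^0$ of $\mathcal L^0$. The latter has finite nonzero rank. Hence $\mathcal L$ has an eigenvalue $\lambda$ with $\mathrm{Re}\,\lambda\ge\Gamma_N-\eta$. A normalized eigenvector has the form

$$Y=Y^0+o(1),\qquad\Pi^0Y^0=Y^0,$$

with $Y^0$ supported on the near blocks. Its image (13) is a nonzero Floquet solution $y(t)$ with exponent $\varepsilon\lambda$. Together with (17), this proves (i).

**Step 6: nonlinear estimates.** We use the standard passage from linear to nonlinear growth (cf. [13]). The nonlinear remainder in the equation for $w=z-z_L$ is bounded by $C\varepsilon\|w\|^2$ when $\|w\|\le1$. Duhamel's formula, (17) and a continuity argument give (ii).

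For (iii), let $\lambda_1=\mathrm{Re}\,\lambda$. Let $w_1$ be the real solution obtained by taking the real part of $\delta e^{i\vartheta}y$, with $\vartheta$ to be chosen, and set $w(0)=w_1(0)$. We have $2\lambda_1-(\Gamma_N+\eta)\ge\eta$. The same argument therefore gives

$$\|w(t)-w_1(t)\|\le C\big(\delta e^{\lambda_1\varepsilon t}\big)^2\tag{19}$$

up to the time $t_*$ at which $\delta e^{\lambda_1\varepsilon t_*}$ equals a small constant $\delta_1$. This time satisfies the bound in (iii).

It remains to show that the growth is not a mere phase shift. Up to $o(1)$, the orbit of $z_L$ is the circle $e^{i\phi}(a,b)$ in the two carrier modes. Its tangent is the image under (13) of a multiple of $T$, placed on a translate of the T block with $q=0$.

If no such block is near, $Y^0$ has no component in the carrier modes. Otherwise, on that block $\mathcal L^0T=i\nu T+o(1)$ with $\nu$ real. The disc of Step 5 lies in $\mathrm{Re}\,\zeta\ge\eta$, so the contour formula gives $\Pi^0T=o(1)$. Since $\Pi^0$ is uniformly bounded and fixes $Y^0$, the distance from $Y^0$ to $\mathbb CT$ is at least $c$.

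In either case, for one of the choices $\vartheta=0,\pi/2$, the component of $w_1(t_*)$ orthogonal to the tangent has Euclidean length at least $c\delta_1$. Here we need only modes in a fixed compact set of nonzero wavenumbers containing the blocks. On those modes, the root mean square of the fields dominates $c\sqrt\varepsilon$ times the Euclidean norm of $z$.

By (19) and the bounded curvature of the circle, the distance to the orbit is at least

$$c\sqrt\varepsilon\,\big(c\delta_1-C\delta_1^2-o(1)\big).$$

Choosing $\delta_1$ small and then $L_0$ large proves (iii). ∎

For a mixing pair, the detunings (11) form an arithmetic progression of step

$$J=\pi|v-v'|/v_g,$$

which is positive because the two waves counterpropagate. In the next statement, "unstable" has the meaning of Theorem 2(iii).

**Corollary.** *Assume (H1)–(H3).*

*(a) If $d\theta<0$, the exact CW is unstable for all large $N$.*

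*(b) If a mixing pair has irrational wavenumbers, the exact CW is unstable for a set of $N$ of lower density at least $\min(1,2G/J)>0$. For generic materials this applies to every CW satisfying (H3), with either sign of dispersion.*

*(c) If $\rho^2>2J/(rr')$ for a pair with $|j|=2$, the exact CW is unstable for all large $N$. This threshold depends only on the material and the carrier branch.*

*Proof.* In (a), $u_+$ takes values in $(0,a^2)$, so $\Gamma_D>0$.

In (b), $Nk$ is equidistributed modulo one. For small $\eta$, the set of $N$ for which some $l$ satisfies $G^2-\Delta_l^2\ge16\eta^2$ therefore has density $\min(1,2\sqrt{G^2-16\eta^2}/J)$. Let $\eta\to0$. The last assertion follows from Lemma 2.

In (c), the pair or its mirror image has $G\ge rr'\rho^2/4>J/2$. For every $N$, some $|\Delta_l|$ is at most $J/2$. ∎

Pairs with $|j|=2$ always exist, by Lemma 1. Since $\rho^2$ is proportional to the intensity times $L$, part (c) is a threshold in the length of the ring measured in nonlinear lengths.

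We now turn to the material of [6], $\omega_p=1$ and $n_0^2=2$. For both carriers, $v_g=1/\sqrt5$ and $c_0^2=1/(2\sqrt5)$. For $\theta=\pm\pi/4$, the eigenvalues $i\nu$ of $M(\xi)$ satisfy (as in [5])

$$\nu^4-(2\xi^2+4\kappa^2\pm\kappa\rho^2)\nu^2+\xi^4\pm3\kappa\rho^2\xi^2=0.\tag{20}$$

Condition (H3) holds in both cases below.

**CASE 1.** Take $\kappa=\rho^2=1$ and $\theta=-\pi/4$. The roots of (20) are real for $\xi=0$ and for $\xi^2\ge3$, so $\Gamma_T=0$.

For the upper carrier, $\Gamma_D=1/4$. The CW is therefore unstable in every sufficiently long ring, contrary to the NLCME.

For the lower carrier, $\Gamma_D=0$, and the NLCMEd predict stability. However, the pair with wavenumbers $-y$ and $2+y$, where $y\approx0.465$, has

$$rr'\approx0.889,\qquad G\approx0.222,\qquad J\approx5.03.$$

Its mirror image gives the same detunings, and there are no other pairs. The CW is unstable for a set of ring lengths of lower density at least $2G/J\approx0.088$. On a set of density $1-2G/J$ we have $\Gamma_N=0$, and hence $\gamma_L=o(1/L)$.

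**CASE 2.** Take $\kappa=\rho^2=\Lambda$ and $\theta=\pi/4$, where [6] uses $\Lambda=1$. As a quadratic in $\nu^2$, (20) has discriminant $8\Lambda^2\xi^2+25\Lambda^4$ and nonnegative roots. So $\Gamma_T=0$ for every $\Lambda$.

For the lower carrier, $\Gamma_D=\Lambda/4$ exceeds $G\approx0.222\Lambda$. Consequently

$$\gamma_L=\frac{\Lambda+o(1)}{4\sqrt5\,L}.$$

For the upper carrier, $\Gamma_D=0$, so the NLCMEd predict stability for every $\Lambda$. The pair with $j=0$ has $y=\sqrt{5+2\sqrt5}-1$ and

$$G=\frac{\Lambda\sqrt{5y}}{4\omega\,h(y-1)}\approx0.3387\Lambda,\qquad J=\frac{\pi\sqrt5\,(y+1)}{2\omega}\approx6.681.$$

For $\Lambda=1$ the CW is unstable for a set of ring lengths of lower density greater than $1/10$. For $\Lambda\ge10$ we have $G>J/2$, and it is unstable in **every** sufficiently long ring.

These statements are asymptotic and do not decide any single length. In particular, [6] reports no growth in Case 1 for the lower carrier at $N=64$. There (11) gives a smallest detuning of about $0.20$, just inside the edge $G\approx0.222$ of the unstable window, where finite-length corrections may matter. Growth also requires a seed at the mixing wavenumbers.

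In conclusion, for generic parameters the lossless MLE on a ring have exactly three mechanisms of CW instability with growth rates of order $1/L$. The dispersive instability of [5,6] is one of them and destabilizes exact solutions of the full equations. The NLCMEd prediction for the growth rate is correct to leading order precisely when $\Gamma_F(N)\le\max(\Gamma_T,\Gamma_D)+o(1)$. Otherwise the fastest growing waves lie far from the carrier, and a complete envelope model must include their amplitudes as well.
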